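\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Brown-Erd\H os-S\'os problem in groups]{The sharp constant in the Brown-Erd\H os-S\'os problem for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for every dense set of triples $(a,b,ab)$ in a sufficiently large finite group, some $m$ elements span at least $\lfloor m^2/13\rfloor$ of the triples, and that the constant $1/13$ is best possible. This answers a question of Nenadov, Sudakov and Tyomkyn. For almost all $m$ we find the exact number of triples that can be guaranteed.
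\end{abstract}

\maketitle

\section{Introduction}

A basic question of extremal combinatorics is how much local density is forced by global density. Brown, Erd\H{o}s and S\'os \cite{BES} conjectured in 1973 that, for fixed $m\geq 6$ and $c>0$, every large $3$-uniform hypergraph with $n$ vertices and $cn^2$ edges has $m$ vertices that span $m-3$ edges. The case $m=6$ is the theorem of Ruzsa and Szemer\'edi \cite{RS}. See \cite{GS} for recent work on the other cases.

Solymosi \cite{So} began the study of this problem for triple systems that come from groups, and settled the case $m=7$ for them. A \emph{triple} of a group $G$ is an element of $G^3$ of the form $(a,b,ab)$. By an \emph{$(m,k)$-configuration} we mean $k$ triples that together involve at most $m$ elements. Solymosi and Wong discovered that groups force more triples than the conjecture asks for.

\begin{theorem}[Solymosi and Wong \cite{SW}]\label{thm:SW}
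Given $c>0$ and $t\geq 2$, there is $\mu>0$ such that any $cn^2$ triples of an abelian group of order $n$ include $\lfloor \mu n^3\rfloor$ configurations, each having $\nu$ elements and at least $\frac43(\nu-3t)(1-4^{-t})$ triples for some $\nu$ between $2^{t+1}$ and $4^t+3t$.
\end{theorem}

Let $K(m)$ be the largest $k$ with the following property: for every $c>0$ and every sufficiently large finite group $G$, every set of at least $c|G|^2$ triples of $G$ contains an $(m,k)$-configuration. Let $M(k)$ be the least $m$ with $K(m)\geq k$. Soon after \cite{SW}, Wong \cite{Wo} found quadratically many triples on $m$ elements, with a constant depending on $c$. Two independent papers determined the order of magnitude of $M(k)$.

\begin{theorem}[Nenadov, Sudakov and Tyomkyn \cite{NST}; Long \cite{Lo}]\label{thm:known}
For $k\geq3$ we have $M(k)\leq\min\{k+3,8\sqrt k\}$. Moreover,
\[
(\sqrt{12}-o(1))\sqrt k\leq M(k)\leq (7+o(1))\sqrt k .
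\]
\end{theorem}

Nenadov, Sudakov and Tyomkyn showed that $\sqrt{12}$ is the right constant for cyclic groups, and asked for the optimal constant over all finite groups. We show that it is $\sqrt{13}$. Put
\begin{equation}\label{eq:Q}
Q(m,q)=q^2+\left\lfloor\frac{(m-3q)^2}{4}\right\rfloor
=\left\lfloor \frac{m^2}{13}+\frac{(3m-13q)^2}{52}\right\rfloor .
\end{equation}

\begin{theorem}\label{thm:main}
For every $m\geq 6$ we have $K(m)\geq\lfloor m^2/13\rfloor$. If $m$ is sufficiently large, $q$ is a prime power nearest to $3m/13$, and $p$ is a prime nearest to $3m/13$, then
\[
Q(m,q)\leq K(m)\leq Q(m,p).
\]
\end{theorem}

The sets of triples that give the upper bound have density at least $1/30$, independently of $m$. Known results on primes in short intervals yield the following.

\begin{corollary}\label{cor:main}
We have $K(m)=m^2/13+O(m^{1.05})$ and, for $k\geq2$,
\[
\sqrt{13k}-O(k^{0.025})\leq M(k)\leq\big\lceil\sqrt{13k}\,\big\rceil .
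\]
For all $m$ outside a set of natural density zero, $K(m)=Q(m,p)$, where $p$ is a prime nearest to $3m/13$.
\end{corollary}

For large $m$, the exact value of $K(m)$ is left open only when $3m/13$ is closer to a proper prime power than to any prime. Long \cite{Lo} proves $K(m)\geq(1/49-o(1))m^2$ and remarks, without giving the calculation, that $1/49$ can be raised to $5/64$. Since $5/64>1/13$, Theorem \ref{thm:main} shows that this value cannot hold uniformly over all groups.

In abelian groups we also keep the count of Theorem \ref{thm:SW}. The number of elements can now be prescribed, and the number of triples is asymptotically optimal.

\begin{theorem}\label{thm:count}
Given $c>0$ and $m\geq6$, there is $\mu>0$ such that any $cn^2$ triples of an abelian group of order $n$ include at least $\lfloor\mu n^3\rfloor$ different $(m,\lfloor m^2/13\rfloor)$-configurations.
\end{theorem}

Our lower bounds build on \cite{NST} and \cite{Lo}. The passage to an abelian subgroup and the use of the density Hales-Jewett theorem come from those papers. Building configurations from cosets, and placing leftover vertices in partial cosets, are ideas of Long. The main new ingredient is the matching upper bound. For subsets $A,B,C$ of an abelian group, let $T(A,B,C)$ be the number of $(a,b,c)\in A\times B\times C$ with $a+b+c=0$.

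\begin{theorem}\label{thm:ineq}
There is $p_0$ such that the following holds for every prime $p\geq p_0$ and every $d$. If $A,B,C\subset\F_p^d$ and $m=|A|+|B|+|C|$ satisfies $|m-13p/3|\leq 10^{-6}p$, then $T(A,B,C)\leq Q(m,p)$.
\end{theorem}

This is sharp for every $d\geq 2$, by the first construction in Lemma \ref{lem:config}. The corresponding problem in $\F_p$ is governed by Pollard's theorem \cite{Po}; for related results in other abelian groups see \cite{GW,HRY}. To prove Theorem \ref{thm:ineq} we cover the relevant points by $o(p)$ lines and pass to a continuous problem. There the Riesz-Sobolev inequality in the plane excludes sets that are spread over many lines, and the other sets are handled by direct counting.

We use three standard tools. The first is the multidimensional density Hales-Jewett theorem. An \emph{$m$-dimensional combinatorial subspace} of $\Sigma^R$ consists of all words that are constant on each of $m$ given disjoint nonempty sets of coordinates and have prescribed letters elsewhere.

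\begin{theorem}[Furstenberg and Katznelson \cite{FK}; see also \cite{Pm}]\label{thm:DHJ}
For every finite set $\Sigma$, every $m$ and every $c>0$, there is $R$ such that each subset of $\Sigma^R$ of density at least $c$ contains an $m$-dimensional combinatorial subspace.
\end{theorem}

The second is the Balog-Szemer\'edi-Gowers theorem \cite[Section 2.5]{TV} followed by the theorem of Green and Ruzsa \cite[Theorem 1.1]{GR}.

\begin{theorem}\label{thm:freiman}
For every $c>0$ there is $R$ with the following property. Suppose that a finite subset $D$ of an abelian group contains at least $c|D|^3$ solutions of $x_1+x_2=x_3+x_4$. Then at least $|D|/R$ elements of $D$ lie in a set of size at most $R|D|$ which is the sum of a subgroup and at most $R$ arithmetic progressions.
\end{theorem}

For measurable $P_1,P_2,P_3\subset\R^2$ of finite area, let $I(P_1,P_2,P_3)$ be the measure of $\{(\xi,\zeta)\in P_1\times P_2:-\xi-\zeta\in P_3\}$.

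\begin{theorem}[Riesz-Sobolev; see {\cite[Theorem 3.7]{LL}}]\label{thm:riesz}
The quantity $I(P_1,P_2,P_3)$ does not decrease when the three sets are replaced by discs of the same areas centred at the origin.
\end{theorem}

\section{Definitions and basic facts}

Write $x_+=\max\{x,0\}$. Let $\psi$ be the symmetric function of three nonnegative reals given by
\[
\psi(x,y,z)=xy-\tfrac14(x+y-z)_+^2\qquad\text{for }x\leq y\leq z.
\]
It is the area of the set of $(s,t)\in\R^2$ with $2|s|<x$, $2|t|<y$ and $2|s+t|<z$. If $x,y,z$ satisfy the triangle inequalities, then
\begin{equation}\label{eq:heron}
\psi(x,y,z)=\tfrac14(2xy+2yz+2zx-x^2-y^2-z^2).
\end{equation}
For $x,y,z\in[0,1]$ put
\[
\phi(x,y,z)=\psi(x,y,z)+\tfrac14(x+y+z-2)_+^2 .
\]

We call $(s,t,u)$ a \emph{random circular triple} if $s,t$ are independent and uniform in $[-\frac12,\frac12)$, and $u\in[-\frac12,\frac12)$ is determined by $s+t+u\in\Z$. The three variables are uniform and pairwise independent, and
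\begin{equation}\label{eq:circle}
\phi(x,y,z)=\Pr\big(2|s|<x,\ 2|t|<y,\ 2|u|<z\big).
\end{equation}
Indeed, $s+t+u=0$ contributes $\psi(x,y,z)$, and each of $s+t+u=\pm1$ contributes a triangle of area $(x+y+z-2)_+^2/8$. These descriptions show that $\psi$ and $\phi$ are nondecreasing, and that each is at most the product of any two of its arguments.

\begin{fact}\label{fact:psi}
Let $x,y,z\geq0$.
\begin{enumerate}[(i)]
\item $\psi(x,y,z)\leq\frac14(xy+yz+zx)\leq\frac1{12}(x+y+z)^2$.
\item If $x,y,z$ are positive integers, not all equal, then $\psi(x,y,z)+\frac14\leq\frac14(xy+yz+zx)$.
\item $xy+yz+zx-\psi(x,y,z)\leq\frac14(x+y+z)^2$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $x\leq y\leq z$. If $z\leq x+y$, then \eqref{eq:heron} gives equality in (iii), and also
\[
\tfrac14(xy+yz+zx)-\psi(x,y,z)=\tfrac18\big((x-y)^2+(y-z)^2+(z-x)^2\big).
\]
If $z>x+y$, then this difference is at least $xy/4$, because $z(x+y)\geq4xy$, and the left side of (iii) is $z(x+y)$. All three claims follow.
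\end{proof}

The next fact is a form of Pollard's theorem \cite{Po}. We repeat his argument because we need it in $\F_p^d$.

\begin{fact}\label{fact:pollard}
Let $X,Y,Z\subset\F_p^d$ have sizes $x,y,z$.
\begin{enumerate}[(i)]
\item If $x+y+z\leq2p$, then $T(X,Y,Z)\leq\psi(x,y,z)+\frac14$.
\item If $d=1$, then $T(X,Y,Z)\leq p^2-p(x+y+z)+xy+yz+zx$.
\item If $d=1$, then $T(X,Y,Z)\leq p^2\phi(x/p,y/p,z/p)+\frac14$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $r_{X,Y}(v)$ count the pairs in $X\times Y$ with sum $v$. We claim that for integers $0\leq t\leq\min\{x,y\}$ with $x+y-t\leq p$,
\begin{equation}\label{eq:pollard}
\sum_v\min\{r_{X,Y}(v),t\}\geq t(x+y-t).
\end{equation}
We induct on $y$. The cases $t=0$ and $t=y$ are immediate. Otherwise $y\geq2$ and $0<x<p$, so $X$ is invariant under no nonzero translation. Hence we can translate $Y$ so that $W=X\cap Y$ has size $i$ with $0<i<y$. We have
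\[
r_{X,Y}=r_{X\cup Y,W}+r_{X\setminus W,Y\setminus W}.
\]
If $i\geq t$, apply the induction hypothesis to $(X\cup Y,W)$. If $i<t$, apply it to $(X\setminus W,Y\setminus W)$ with $t-i$ in place of $t$. As $r_{X\cup Y,W}\leq i$, the sum in \eqref{eq:pollard} is then at least $i(x+y-i)+(t-i)(x+y-i-t)=t(x+y-t)$.

For (i), assume $x\leq y\leq z$. If $z\geq x+y$, use $T(X,Y,Z)\leq xy$. Otherwise $t=\lceil(x+y-z)/2\rceil$ is admissible in \eqref{eq:pollard}, and
\[
T(X,Y,Z)\leq tz+\sum_v(r_{X,Y}(v)-t)_+\leq xy-t(x+y-z-t)\leq\psi(x,y,z)+\tfrac14 .
\]
By inclusion-exclusion, the right side of (ii) equals $T(X,Y,Z)+T(X^c,Y^c,Z^c)$, which proves (ii). If $x+y+z\leq 2p$, then (iii) is (i). If not, the triangle inequalities hold, and by \eqref{eq:heron} the right side of (ii) equals $p^2\phi(x/p,y/p,z/p)$.
\end{proof}

\begin{fact}\label{fact:discs}
If the areas of $P_1,P_2,P_3\subset\R^2$ add up to $\lambda$, then $I(P_1,P_2,P_3)\leq\kappa\lambda^2$, where $\kappa=\frac19\big(1-\frac{3\sqrt3}{4\pi}\big)=0.06516\ldots$
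\end{fact}

\begin{proof}
By Theorem \ref{thm:riesz} it suffices to consider centred discs. Two unit discs whose centres are $2\cos(v/2)$ apart overlap in area $v-\sin v$. So for three unit discs
\[
I=2\pi\int_{2\pi/3}^{\pi}(v-\sin v)\sin v\,dv=\pi^2-\frac{3\sqrt3}{4}\pi=\kappa(3\pi)^2 .
\]
Now choose radii $r_1,r_2,r_3$ maximising $I$ for a given $\lambda>0$. We show that they are equal. If, say, $r_3\geq r_1+r_2$, then $I=\pi^2r_1^2r_2^2\leq\lambda^2/36<\kappa\lambda^2$, contrary to maximality. So the radii are the sides of a nondegenerate triangle. Let $F$ be its area and $\theta_i$ the angle opposite $r_i$.

The derivative of $I$ with respect to the area of the third disc is the area of overlap of discs of radii $r_1,r_2$ whose centres are $r_3$ apart. This is $r_1^2\theta_2+r_2^2\theta_1-2F$. For the second disc the derivative is $r_1^2\theta_3+r_3^2\theta_1-2F$. If $r_2>r_3$, then $\theta_2>\theta_3$, so moving area from the second disc to the third increases $I$. By symmetry, $r_1=r_2=r_3$.
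\end{proof}

\section{Proof of Theorem \ref{thm:count}}

Fix $c>0$ and $m\geq6$. Let $G$ be an abelian group of order $n$, written additively, and let $S$ be a set of at least $cn^2$ triples. We identify the triple $(a,b,a+b)$ with the pair $(a,b)$. For $(x,y,u_1,\dots,u_m)\in G^{m+2}$, put
\[
P=\Big\{\sum_{l=1}^m i_lu_l: i_l\in\Z,\ |i_l|\leq m\Big\},\qquad H_l=\langle u_1,\dots,u_l\rangle,\qquad H_0=\{0\}.
\]
Call the tuple \emph{good} if $(x+P)\times(y+P)\subset S$, and $u_l\notin H_{l-1}$ whenever $|H_{l-1}|\leq m$.

\begin{lemma}\label{lem:good}
There is $\delta=\delta(c,m)>0$ such that, for large $n$, at least $\delta n^{m+2}$ tuples are good.
\end{lemma}

\begin{proof}
We average in the manner of Varnavides \cite{Va}. Let $\Sigma=\{-m,\dots,m\}^2$, and take $R$ from Theorem \ref{thm:DHJ} for dimension $m$ and density $c/2$. Choose $x_0,y_0,e_1,\dots,e_R\in G$ independently and uniformly, and map $\Sigma^R$ to $G^2$ by
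\[
\big((i_l,j_l)\big)_{l\leq R}\longmapsto\Big(x_0+\sum_l i_le_l,\ y_0+\sum_l j_le_l\Big).
\]
The image of each word is uniform. Thus with probability at least $c/2$ the preimage of $S$ has density at least $c/2$. It follows that some fixed $m$-dimensional combinatorial subspace is mapped into $S$ with probability at least $2\delta:=\frac c2(|\Sigma|+m)^{-R}$.

Let $u_1,\dots,u_m$ be the sums of the $e_l$ over the $m$ sets of variable coordinates of this subspace. Let $(x,y)$ be the image of its word with the letter $(0,0)$ on all these sets. Then $(x,y,u_1,\dots,u_m)$ is uniform in $G^{m+2}$, and the image of the subspace is $(x+P)\times(y+P)$. The second requirement for being good fails with probability at most $m^2/n\leq\delta$.
\end{proof}

Fix a good tuple. The orders of the groups $H_l$ at least double until they exceed $m$, so there is $l<m$ with $3|H_l|\leq m<3|H_{l+1}|$. Write $H=H_l$, $q=|H|$ and $u=u_{l+1}$. The order $N$ of $u$ modulo $H$ satisfies $3q\leq m<3qN$. Note that $iu+H\subset P$ for $|i|\leq m$, since $u_1,\dots,u_l$ have order at most $m$.

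\begin{lemma}\label{lem:config}
There are $X,Y\subset P$ and $Z\subset G$ with $|X|+|Y|+|Z|\leq m$ such that the number of pairs $(a,b)\in X\times Y$ with $a+b\in Z$ is at least $Q(m,q)$ if $m\leq5q$, and at least $5m^2/64$ if $m>5q$. The first entries of some two of these pairs differ by $u_1$.
\end{lemma}

\begin{proof}
Suppose that $m\leq5q$. Choose $X'\subset u+H$ and $Y'\subset-u+H$ of sizes $\lceil(m-3q)/2\rceil$ and $\lfloor(m-3q)/2\rfloor$. Take
\[
X=H\cup X',\qquad Y=H\cup Y',\qquad Z=H.
\]
The $Q(m,q)$ pairs in $(H\times H)\cup(X'\times Y')$ have their sums in $Z$.

Suppose next that $m=(\ell+\theta)q>5q$, where $\ell$ is an integer and $0\leq\theta<1$. Let $j=\lfloor\ell/3\rfloor\leq N-1$, and write $\ell=j+j_1+j_2$ with $j_1,j_2\in\{j,j+1\}$. Consider the integer sums $i_1+i_2$ with $0\leq i_1<j_1$ and $0\leq i_2<j_2$. There are $j_1+j_2-1\geq j+1$ of them, and their multiplicities in increasing order are $1,1,2,2,\dots$. Let $z\in\{j,j+1\}$ and $v=j_1+j_2+z$. The $z$ most frequent sums account for
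\[
j_1j_2-\left\lfloor\frac{(j_1+j_2-z)^2}4\right\rfloor\geq\frac{v^2-2(j_1^2+j_2^2+z^2)}4\geq\frac{v^2-4}{12}
\]
pairs. This count is at least $5v^2/64$. For $v\geq8$ that is immediate, and for $v=5,6,7$ the count is an integer, hence at least $2,3,4$ respectively.

Let $X=\bigcup_{0\leq i<j_1}(iu+H)$ and $Y=\bigcup_{0\leq i<j_2}(iu+H)$. These are disjoint unions, as $j+1\leq N$. Let $Z$ consist of the cosets $iu+H$ for the $j$ most frequent sums $i$, together with $\theta q$ elements of the coset for the next most frequent sum. By convexity, the number of pairs is at least
\[
\tfrac5{64}q^2\big((1-\theta)\ell^2+\theta(\ell+1)^2\big)\geq\tfrac5{64}m^2 .
\]

For the last assertion, if $q>1$, then $u_1\in H$ and our pairs include a product of two full cosets of $H$. If $q=1$, then $u=u_1$ and we are in the second case with $j\geq2$. The most frequent sum then has two representations $i_1+i_2=(i_1+1)+(i_2-1)$.
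\end{proof}

Let $k=\lfloor m^2/13\rfloor\geq2$. By \eqref{eq:Q}, Lemma \ref{lem:config} gives at least $k$ pairs for each good tuple. Select $k$ of them, including the two special ones, and translate them by $(x,y)$. This gives an $(m,k)$-configuration in $S$, with elements in $(x+X)\cup(y+Y)\cup(x+y+Z)$.

If the configuration and $u_2,\dots,u_m$ are known, there are at most $k^2$ possibilities for $u_1$, and then at most $(2m+1)^{2m}$ for $(x,y)$. By Lemma \ref{lem:good}, for large $n$ there are at least $\delta k^{-2}(2m+1)^{-2m}n^3$ different configurations. The remaining $n$ are covered by taking $\mu$ so small that $\lfloor\mu n^3\rfloor=0$ for them. \qed

\section{Proof of Theorem \ref{thm:ineq} when there are heavy lines}

In this section and the next, $p$ is large. We regard $A,B,C$ as the three classes of a disjoint union $V$, whose members we call \emph{vertices}. A \emph{solution} is a triple counted by $T(A,B,C)$. Two vertices lie in at most one solution. A \emph{direction} is a one-dimensional subspace $L$ of $\F_p^d$. Three parallel lines $\alpha+L$, $\beta+L$, $\gamma+L$ with $\alpha+\beta+\gamma=0$ are \emph{heavy} if
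\[
|A\cap(\alpha+L)|+|B\cap(\beta+L)|+|C\cap(\gamma+L)|>5p/2 .
\]
Suppose that such lines exist. After translating $A,B,C$ we may assume that all three equal $L$.

\begin{lemma}\label{lem:outside}
If $w$ vertices lie outside $L$, then at most $w^2/4$ solutions have a vertex outside $L$.
\end{lemma}

\begin{proof}
Put two vertices $x,y$ outside $L$ in the same block if $x\equiv\pm y \pmod L$, and let $w_1,w_2,\dots$ be the sizes of the blocks. A solution with a vertex outside $L$ has two or three such vertices.

If it has two, they lie in the two opposite cosets of one block. There are at most $\sum_iw_i^2/4$ such solutions.

If it has three, they are not all in one block, because $\pm x\pm x\pm x\notin L$ when $x\notin L$ and $p\geq5$. So at least two of its three pairs of vertices join different blocks. There are at most $\frac12\sum_{i<j}w_iw_j$ such solutions. The two bounds add up to $w^2/4$.
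\end{proof}

Let $3p-r$ vertices lie in $L$, so that $0\leq r<p/2$. By Fact \ref{fact:pollard}(ii), the number of solutions inside $L$ is at most
\[
p^2-p(3p-r)+\tfrac13(3p-r)^2=p^2-pr+\tfrac13r^2 .
\]
Lemma \ref{lem:outside} with $w=m-3p+r$ now gives
\[
T(A,B,C)\leq p^2+\frac{(m-3p)^2}4-r\Big(p-\frac{m-3p}2-\frac{7r}{12}\Big).
\]
The last bracket is at least $(1-\frac23-10^{-6}-\frac7{24})p>0$. Since $T(A,B,C)$ is an integer, it is at most $Q(m,p)$. \qed

\section{Proof of Theorem \ref{thm:ineq} when there are no heavy lines}

Here $Q(m,p)$ is close to $\frac{13}9p^2$, and we show that $T(A,B,C)$ falls short of it by a constant factor. We first prove a weighted inequality, in which a vertex stands for a line and its weight for the proportion of the line that is occupied. We then reduce the problem to that inequality.

Consider a finite $3$-partite $3$-uniform hypergraph with classes $U_1,U_2,U_3$, edge set $\cE$, and a weight $w(v)\in[0,1]$ on each vertex. The weight of a set of vertices is the sum of their weights. Let $e(X,Y,Z)$ be the number of edges in $X\times Y\times Z$. Call the hypergraph \emph{thin} if
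\[
e(X,Y,Z)\leq\psi(|X|,|Y|,|Z|)+\tfrac14\qquad\text{for all }X\subset U_1,\ Y\subset U_2,\ Z\subset U_3 .
\]
In that case $e(X,Y,Z)$ is at most the product of any two of the three sizes, and at most $3$ if all three sizes are $2$. Define
\[
J=\sum_{(v_1,v_2,v_3)\in\cE}\phi\big(w(v_1),w(v_2),w(v_3)\big).
\]

\begin{lemma}\label{lem:weighted}
If a thin hypergraph has total weight at most $13/3$, and each edge has weight at most $5/2$, then $J\leq\frac{13}9-10^{-5}$.
\end{lemma}

\begin{proof}
Adding isolated vertices, we may assume that the total weight is $13/3$ and that each class has at least three vertices. List the weights in the three classes in nonincreasing order as $a_0,a_1,\dots$, $\ b_0,b_1,\dots$ and $c_0,c_1,\dots$. Put
\[
\sigma=a_0+b_0+c_0,\qquad \rho=\tfrac{13}3-\sigma .
\]
For real $s$ let $U_i(s)=\{v\in U_i:w(v)>2|s|\}$. Given $(s,t,u)$, write
\[
f=|U_1(s)|,\quad g=|U_2(t)|,\quad h=|U_3(u)|,\quad N=e\big(U_1(s),U_2(t),U_3(u)\big).
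\]

\smallskip
\noindent\emph{Case 1: $\sigma\leq2.43$.}
Write $J=J_0+J_1$, where $J_0$ is the sum defining $J$ with $\psi$ in place of $\phi$. Taking $u=-s-t$ and using thinness, we get
\[
J_0=\iint_{\R^2}N\,ds\,dt\leq\iint_{\R^2}\psi(f,g,h)\,ds\,dt+\frac14\iint_{\R^2}\one[fgh\neq0]\,ds\,dt .
\]
The first integral on the right is $I(P_1,P_2,P_3)$, where
\[
P_i=\{(s,s')\in\R^2:2|s'|<|U_i(s)|\}.
\]
The area of $P_i$ is the weight of $U_i$. The second integral is $\psi(a_0,b_0,c_0)$. So Facts \ref{fact:discs} and \ref{fact:psi}(i) give
\begin{equation}\label{eq:J0}
J_0\leq\kappa\Big(\frac{13}3\Big)^2+\frac{\sigma^2}{48}<1.2244+0.1231 .
\end{equation}

We claim that $J_1<0.0925$. If $\sigma\leq2$, then $J_1=0$, so assume $\sigma>2$. Let $\Delta=\{(s,t,u)\in[0,\frac12]^3:s+t+u=1\}$, with area element $ds\,dt$. By the remark after \eqref{eq:circle}, $J_1=2\iint_\Delta N\,ds\,dt$, and on $\Delta$ the function $N$ vanishes outside a set of area $(\sigma-2)^2/8$.

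At a point of $\Delta$ with $N\neq0$, consider the vertices other than the heaviest one in each class. Their total weight is $\rho$, so
\begin{equation}\label{eq:budget}
2s(f-1)+2t(g-1)+2u(h-1)\leq\rho .
\end{equation}
Suppose that $f\leq g\leq h$; the other orders are symmetric. The numbers $1-2s$, $1-2t$, $1-2u$ are nonnegative and have sum $1$. Hence the left side of \eqref{eq:budget} is at least $(f-1)+(g-1)$.

If $\sigma>7/3$, then $\rho<2$, so $f+g\leq3$ and $N\leq fg\leq2$. Thus $J_1\leq(\sigma-2)^2/2<0.0925$.

If $2<\sigma\leq7/3$, then $\rho<3$, so $f+g\leq4$ and $N\leq4$. Moreover $N=4$ forces $f=g=2$ and $h\geq3$, and then \eqref{eq:budget} gives $2u\leq\rho-2=\frac73-\sigma$. The part of $\Delta$ where some coordinate is this small has area at most $3(\frac73-\sigma)^2/8$. Therefore
\[
J_1\leq\tfrac34(\sigma-2)^2+\tfrac34\big(\tfrac73-\sigma\big)^2\leq\tfrac1{12}.
\]
This proves the claim. With \eqref{eq:J0} it gives $J<1.44<\frac{13}9-10^{-5}$.

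\smallskip
\noindent\emph{Case 2: $\sigma>2.43$.}
Let $(s,t,u)$ be a random circular triple, so that $J=\mathbb E N$ by \eqref{eq:circle}. Put $f^*=f/2$ if $f\geq2$ and $f^*=0$ otherwise, and define $g^*,h^*$ in the same way. With $\nu=\min\{f,g,h\}$, we claim that
\begin{equation}\label{eq:pointwise}
N\leq\one[\nu\geq1]-\one[\nu\geq2]+\tfrac14\one[\nu\geq3]+f^*g^*+g^*h^*+h^*f^* .
\end{equation}
To check this, let $f\leq g\leq h$. If $f=0$, then $N=0$. If $f=1$, then $N\leq g$, and either $g=1$ or $g\leq1+g^2/4\leq1+g^*h^*$. If $f=2$, the right side is $(fg+gh+hf)/4$. The bound then follows from Fact \ref{fact:psi}(ii), or from $N\leq3$ when $f=g=h=2$. If $f\geq3$, use Fact \ref{fact:psi}(i).

Let $\alpha=\sum_{i\geq2}a_i$, $\beta=\sum_{i\geq2}b_i$ and $\gamma=\sum_{i\geq2}c_i$. Put $\tau=\alpha+\beta+\gamma$ and $\sigma_1=a_1+b_1+c_1$, so that $\sigma_1+\tau=\rho$. The event $f\geq i+1$ is the event $2|s|<a_i$. Thus $\mathbb Ef^*=a_1+\alpha/2$, and similarly for $g^*$ and $h^*$. Take expectations in \eqref{eq:pointwise}, using \eqref{eq:circle} and pairwise independence:
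\[
\begin{split}
J\leq{}&\phi(a_0,b_0,c_0)+\big(a_1b_1+b_1c_1+c_1a_1-\phi(a_1,b_1,c_1)\big)\\
&+\tfrac12\sigma_1\tau+\tfrac14(\alpha\beta+\beta\gamma+\gamma\alpha)+\tfrac14\phi(a_2,b_2,c_2).
\end{split}
\]
The large bracket is at most $\sigma_1^2/4$, by Fact \ref{fact:psi}(iii) and $\phi\geq\psi$. Also $\alpha\beta+\beta\gamma+\gamma\alpha\leq\tau^2/3$, and $\phi(a_2,b_2,c_2)\leq\min\{\alpha\beta,\beta\gamma,\gamma\alpha\}\leq\tau^2/9$. Bounding the first term with Fact \ref{fact:psi}(i), and writing $\eta=3-\sigma\in[0,0.57)$, we obtain
\[
J\leq\frac{\sigma^2}{12}+\frac{(\sigma-2)^2}4+\frac{\rho^2}4-\frac{5\tau^2}{36}
=\frac{13}9-\frac{\eta(4-7\eta)}{12}-\frac{5\tau^2}{36}.
\]
Since $4-7\eta>0.01$, we are done if $\eta\geq1/50$ or $\tau\geq1/50$.

Suppose that $\eta,\tau<1/50$. Then $\sigma>5/2$, so the three vertices of weights $a_0,b_0,c_0$ do not form an edge. Restrict the hypergraph to the first two vertices of each class, and let $f',g',h',N'$ be the corresponding quantities. When $(f',g',h')$ is a permutation of $(1,1,1)$, $(2,1,1)$, $(2,2,1)$ or $(2,2,2)$, the number $N'$ is at most $0,1,2$ or $3$ respectively. So
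\[
N'\leq\one[f'=2]+\one[g'=2]+\one[h'=2],
\]
and the edges within these six vertices contribute at most $\sigma_1$ to $J$.

The edges through any other vertex $v$ contribute at most $\frac{13}3w(v)$. This is because they share no further vertex, and $\phi$ is at most the product of any two of its arguments. As $\sigma_1+\tau=\frac43+\eta$, we conclude that
\[
J\leq\sigma_1+\tfrac{13}3\tau=\tfrac43+\eta+\tfrac{10}3\tau<1.42 . \qedhere
\]
\end{proof}

We return to $\F_p^d$. For $W\subset V$, let $T(W)$ be the number of solutions inside $W$. A \emph{fibre} of $W$ in direction $L$ is a nonempty intersection of one of the three classes of $W$ with a coset of $L$. All estimates below are uniform in $d$.

\begin{lemma}\label{lem:direction}
For every $\eps>0$ there is $\delta>0$ such that the following holds for large $p$. If $|W|\leq5p$ and $T(W)\geq\eps p^2$, then in some direction at least $\delta p$ vertices of $W$ lie in fibres of size at least $p^\delta$.
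\end{lemma}

\begin{proof}
Let $D\subset\F_p^d$ be the union of the first two classes of $W$. Then $\sqrt\eps\,p\leq|D|\leq5p$. By the Cauchy-Schwarz inequality, $x_1+x_2=x_3+x_4$ holds for at least $(\eps p^2)^2/(5p)$ quadruples in $D^4$. Theorem \ref{thm:freiman} gives a constant $R=R(\eps)$ and a set $\Pi$ of size at most $Rp$ that contains at least $p/R$ points of $D$ and is the sum of a subgroup and at most $R$ progressions.

One of these summands has at least $(p/R)^{1/(R+1)}\geq p^{2\delta}$ elements, where $\delta=1/(2R+4)$. A progression lies on a line, and a nontrivial subgroup is a union of parallel lines. In either case there is a direction $L$ such that each coset of $L$ meeting $\Pi$ contains at least $p^{2\delta}$ points of $\Pi$.

There are at most $Rp^{1-2\delta}$ such cosets, and they contain at least $p/R$ vertices of $W$. At most $3Rp^{1-\delta}=o(p)$ of these vertices lie in fibres of size less than $p^\delta$.
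\end{proof}

\begin{lemma}\label{lem:split}
Let $\eps>0$, let $p$ be large and let $|V|\leq5p$. There are disjoint sets $V_1,\dots,V_r\subset V$, with $0\leq r<p$, and directions $L_1,\dots,L_r$ such that
\[
T(V)\leq\sum_{i=1}^rT(V_i)+2\eps p^2,
\]
and the number of fibres of $V_i$ in direction $L_i$, summed over $i$, is at most $\eps p$.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:direction}. Put $\ell=\lfloor\sqrt{\log p}\rfloor$ and $b=p^{\delta/(\ell+1)}$; both tend to infinity with $p$. Start with $W=V$, and repeat the following step while $T(W)\geq\eps p^2$.

In step $i$, let $L_i$ be the direction given by Lemma \ref{lem:direction}. For some $1\leq j\leq\ell$, the fibres of $W$ with size in $[b^j,b^{j+1})$ contain at most $5p/\ell$ vertices. Discard these vertices, which destroys at most $25p^2/\ell$ solutions. Let $V_i$ be the union of the fibres of size at least $b^{j+1}$, and let $W'$ be the union of those of size less than $b^j$. Then $|V_i|\geq\delta p$, since $b^{j+1}\leq p^\delta$. Also $V_i$ has at most $5p/b^{j+1}=o(p)$ fibres.

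Consider a solution with one vertex in $V_i$ and one in $W'$. The fibre of the former and the third vertex together determine the fibre of the latter. So the number of such solutions is at most $(5p/b^{j+1})\cdot5p\cdot b^j=25p^2/b$. Hence $T(W)\leq T(V_i)+T(W')+o(p^2)$. Replace $W$ by $W'$.

The process stops after at most $5/\delta$ steps, and the lemma follows.
\end{proof}

We can now finish the proof of Theorem \ref{thm:ineq}. Let $\eps=10^{-6}$. Delete at most $\eps p+1$ vertices so that at most $13p/3$ remain. This destroys at most $6\eps p^2$ solutions. Apply Lemma \ref{lem:split} to the remaining vertices.

Form a weighted hypergraph whose vertices are the fibres of the sets $V_i$ in their directions $L_i$. The weight of a fibre is its size divided by $p$. Three fibres, one from each class, form an edge if they belong to the same $V_i$ and their cosets add up to zero in $\F_p^d/L_i$. The total weight is at most $13/3$. Each edge has weight at most $5/2$, since there are no heavy lines.

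This hypergraph is thin. To see this, identify each $\F_p^d/L_i$ with $\F_p^{d-1}$. Send a fibre of $V_i$ lying in the coset $x$ to $(x,i)\in\F_p^d$ if it is in the first or second class, and to $(x,-2i)$ if it is in the third. This map is injective on each class and takes edges to triples with sum zero. There are at most $\eps p$ fibres, so Fact \ref{fact:pollard}(i) applies.

The three fibres of an edge can be moved into $L_i\cong\F_p$ by translations with sum zero. So Fact \ref{fact:pollard}(iii) gives $\sum_iT(V_i)\leq p^2J+|\cE|/4$, where $|\cE|\leq\eps^2p^2$. By Lemma \ref{lem:weighted},
\[
T(A,B,C)\leq\Big(\frac{13}9-10\eps+\frac{\eps^2}4+2\eps+6\eps\Big)p^2<\Big(\frac{13}9-\eps\Big)p^2 .
\]
On the other hand, for large $p$,
\[
Q(m,p)\geq p^2+\frac14\Big(\frac43-\eps\Big)^2p^2-1\geq\Big(\frac{13}9-\eps\Big)p^2 .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

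We begin with the lower bounds. Fix $m\geq6$ and $c>0$, and let $S$ be a set of at least $c|G|^2$ triples of a large finite group $G$. The order of the largest abelian subgroup of $G$ tends to infinity with $|G|$ (see \cite{Py}). Passing to its largest Sylow subgroup, we find an abelian subgroup $G_0$ of prime power order, and this order also tends to infinity.

The sets $gG_0\times G_0g'$ partition $G^2$. Hence there are $g,g'$ such that $(ga,bg',gabg')\in S$ for at least $c|G_0|^2$ pairs $(a,b)\in G_0^2$. Apply Lemmas \ref{lem:good} and \ref{lem:config} to these pairs. The lemmas bound the sum of the numbers of first, second and third entries by $m$, so the corresponding triples of $S$ involve at most $m$ elements. In the first case of Lemma \ref{lem:config} the group $H$ is nontrivial, so its order is a prime power. Therefore
\[
K(m)\geq\min\Big\{\frac{5m^2}{64},\ \min_{q'\text{ a prime power}}Q(m,q')\Big\}.
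\]
By \eqref{eq:Q}, this is at least $\lfloor m^2/13\rfloor$, and the inner minimum is attained at a prime power $q$ nearest to $3m/13$. The prime number theorem gives $Q(m,q)=(\frac1{13}+o(1))m^2$, which is less than $5m^2/64$ for large $m$. So $K(m)\geq Q(m,q)$ for large $m$.

For the upper bound, let $m$ be large and let $p$ be a prime nearest to $3m/13$. Then $p\geq p_0$ and $|m-13p/3|\leq10^{-6}p$. As in \cite{NST}, we use intervals to keep the three entries of a triple apart. In $G=\F_p^d$, let $S$ consist of the triples $(a,b,a+b)$ for which the first coordinate of $a$ is in $(p/5,2p/5)$ and that of $b$ is in $(2p/5,3p/5)$. The first coordinate of $a+b$ is then in $(3p/5,p)$, and $|S|\geq|G|^2/30$.

Given an $(m,k)$-configuration in $S$, let $A$, $B$ and $-C$ be its sets of first, second and third entries. These sets are disjoint, so $|A|+|B|+|C|\leq m$. Enlarging them until equality holds, we get $k\leq T(A,B,C)\leq Q(m,p)$ from Theorem \ref{thm:ineq}. As $d$ can be arbitrarily large, $K(m)\leq Q(m,p)$. This proves Theorem \ref{thm:main}.

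Baker, Harman and Pintz \cite{BHP} showed that $[x-x^{0.525},x]$ contains a prime for all large $x$. Thus $(3m-13p)^2=O(m^{1.05})$, and \eqref{eq:Q} gives $K(m)=m^2/13+O(m^{1.05})$. Inverting this estimate gives the lower bound on $M(k)$. The upper bound on $M(k)$ follows from $K(m)\geq\lfloor m^2/13\rfloor$.

Finally, by a theorem of Harman \cite{Ha}, the interval $[n,n+n^{1/4}]$ contains a prime for almost all integers $n$. So for all but $o(x)$ integers $m\leq x$, there is a prime within $x^{1/4}$ of $3m/13$. There are $O(x^{1/2})$ proper prime powers up to $x$, so only $O(x^{3/4})$ integers $m\leq x$ have one within $x^{1/4}$ of $3m/13$. For all other large $m\leq x$ we may take $q=p$ in Theorem \ref{thm:main}, and then $K(m)=Q(m,p)$. This proves Corollary \ref{cor:main}. \qed

\begin{thebibliography}{99}

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. 83 (2001), 532--562.

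\bibitem{BES} W. G. Brown, P. Erd\H{o}s and V. T. S\'os, \emph{Some extremal problems on $r$-graphs}, in: New Directions in the Theory of Graphs, Academic Press, 1973, 53--63.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales-Jewett theorem}, J. Anal. Math. 57 (1991), 64--119.

\bibitem{GS} L. Gishboliner and J. Solymosi, \emph{A simple counting argument for dense linear hypergraphs}, arXiv:2606.25931.

\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{Freiman's theorem in an arbitrary abelian group}, J. London Math. Soc. 75 (2007), 163--175.

\bibitem{GW} D. J. Grynkiewicz and R. Wang, \emph{Pollard's theorem in general abelian groups}, arXiv:2601.17922.

\bibitem{Ha} G. Harman, \emph{Primes in short intervals}, Math. Z. 180 (1982), 335--348.

\bibitem{HRY} S. Huczynska, F. Rakhmonov and C. H. Yip, \emph{Majorization and additive tuples in $\Z_2^n$}, arXiv:2609.07855.

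\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Lo} J. Long, \emph{A note on the Brown-Erd\H{o}s-S\'os conjecture in groups}, arXiv:1902.07693.

\bibitem{NST} R. Nenadov, B. Sudakov and M. Tyomkyn, \emph{Proof of the Brown-Erd\H{o}s-S\'os conjecture in groups}, Math. Proc. Cambridge Philos. Soc. 169 (2020), 323--333.

\bibitem{Po} J. M. Pollard, \emph{A generalisation of the theorem of Cauchy and Davenport}, J. London Math. Soc. 8 (1974), 460--462.

\bibitem{Pm} D. H. J. Polymath, \emph{A new proof of the density Hales-Jewett theorem}, Ann. of Math. 175 (2012), 1283--1327.

\bibitem{Py} L. Pyber, \emph{How abelian is a finite group?}, in: The Mathematics of Paul Erd\H{o}s I, Springer, 1997, 372--384.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in: Combinatorics (Keszthely, 1976), North-Holland, 1978, 939--945.

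\bibitem{So} J. Solymosi, \emph{The $(7,4)$-conjecture in finite groups}, Combin. Probab. Comput. 24 (2015), 680--686.

\bibitem{SW} J. Solymosi and C. Wong, \emph{The Brown-Erd\H{o}s-S\'os conjecture in finite abelian groups}, arXiv:1901.09871.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Va} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.

\bibitem{Wo} C. Wong, \emph{On the existence of dense substructures in finite groups}, Discrete Math. 343 (2020), no. 10; arXiv:1902.07819.

\end{thebibliography}

\end{document}
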